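\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\HS}{\mathrm{HS}}

\title{\bf Whittle--Mat\'ern fields with arbitrary spatially varying smoothness: sparse Markov approximations and optimal inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional stochastic partial differential equations (SPDEs) define Gaussian random fields of any constant smoothness $\nu$, and rational approximations turn them into sums of sparse Gaussian Markov random fields (GMRFs). We extend this link to an arbitrary measurable smoothness function $\nu(x)$, bounded away from zero and infinity, and determine how well that function can be learned from one realization. The model reduces to the generalized Whittle--Mat\'ern field when its smoothness and amplitude are constant. Its GMRF approximation converges at the finite element rate of a field with constant smoothness $\inf\nu$, with a rational approximation error that is root-exponential and independent of the mesh. One realization identifies every measurable smoothness function with values in a given interval if and only if the interval has length at most $d/4$, where $d\le3$ is the dimension. Piecewise continuous smoothness functions are always identified. From $N$ noisy observations, an $s$-H\"older smoothness function can be estimated at $x$ at the minimax rate $N^{-ds/((2\nu(x)+d)(2s+d))}$, without knowledge of the variance, range or anisotropy. Finally, for a known operator and noise level, Bayesian prediction with the sparse model adaptively attains the minimax log-score regret up to logarithms.
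\end{abstract}

\section{Introduction}\label{sec:intro}

Likelihood-based inference for a Gaussian random field observed at many sites is expensive unless the model has some structure. The SPDE approach of \citet{LRL} provides this structure through sparse precision matrices. It builds on the observation of \citet{Whittle} that a Mat\'ern field with smoothness $\nu$ solves
\begin{equation}\label{eq:spde}
L^\beta(\tau u)=\mathcal W,\qquad 2\beta=\nu+d/2,
\end{equation}
where $L=\kappa^2-\Delta$ and $\mathcal W$ is Gaussian white noise. For $2\beta\in\mathbb N$, a finite element method (FEM) gives a GMRF that can be used in the integrated nested Laplace approximation \citep[INLA;][]{INLA}. \citet{BKK} and \citet{BK} treated general $\beta>d/4$. \citet{BSX} then showed that a rational approximation of the covariance operator gives a sum of independent GMRFs, so that $\nu$ itself can be estimated in INLA. The mass lumping needed for sparsity was analyzed by \citet{ABS}.

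In these works the range and the anisotropy may vary over space, through ${L=\kappa^2-\nabla\cdot(\bs H\nabla)}$, but the smoothness is a single number. This is restrictive for data such as surface temperatures, which are smoother over sea than over land. Multifractional fields \citep{BJR} and the covariance functions of \citet{Stein} allow $\nu$ to vary, but do not come with sparse precision matrices. The closest work to the present one is that of \citet{Ra,Rb}, who replace $L^\beta$ by a nonlocal operator of variable order. Their construction requires $\beta(x)<1$, which means $\nu(x)<1$ in the plane. It leads to dense matrices, for which they obtain likelihood evaluation at quadratic cost by low-rank compression, and their error analysis assumes a log-H\"older continuous order.

The statistical theory is also incomplete. Varying Hurst exponents in $(0,1)$ have been estimated from noise-free data by \citet{BS}, \citet{SH} and \citet{MW}. With measurement noise, \citet{GH} and \citet{Szy} found the optimal rate for a constant exponent in one dimension. We are not aware of an optimal rate for a smoothness \emph{function} under noise, or of a criterion for when a measurable smoothness function is determined by the field at all.

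This paper addresses the computational and the statistical problem together. We write $L^{-2\beta}$ as a mixture of covariances of integer-order SPDEs in which $\beta$ affects only the variances of the driving noises. These variances can depend on position in any measurable way without disturbing the Markov structure. We obtain a sparse approximation with no continuity assumption on $\nu$ and no restriction to $\beta<1$ (Theorem~\ref{thm:approx}), a sharp identifiability threshold (Theorem~\ref{thm:ident}), the minimax rate for $\nu(x)$ (Theorem~\ref{thm:minimax}), and guarantees for the posterior of the sparse model (Theorem~\ref{thm:bayes}).

Several ingredients are borrowed. Sums of GMRFs with weights depending on scale and position are used by \citet{N15,N18}, and similar weights define locally stationary wavelet processes \citep{NSK}. Attaching the exponent to the position of the noise is the idea behind the multifractional processes of \citet{AEH} and \citet{LMS}. Our quadrature is of the type studied by \citet{BP}. Our estimator localizes the comparison of energies at two data-driven scales used by \citet{GH}.

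Section~\ref{sec:overview} describes the construction. Section~\ref{sec:model} gives the assumptions and the local properties of the field, and Section~\ref{sec:gmrf} gives the GMRF approximation. The statistical results are in Section~\ref{sec:inference}, followed by a discussion in Section~\ref{sec:discussion}. All proofs are in the appendices.

\section{Overview of the construction}\label{sec:overview}

It is convenient to work with $\alpha=2\beta=\nu+d/2$. If $k$ is an integer with $2k>\alpha$, the beta integral gives, for $\lambda>0$,
\begin{equation}\label{eq:beta}
\lambda^{-\alpha}=c_k(\alpha)\int_0^\infty \frac{t^{\alpha}}{(1+t\lambda)^{2k}}\,\frac{dt}{t},
\qquad c_k(\alpha)=\frac{\Gamma(2k)}{\Gamma(\alpha)\Gamma(2k-\alpha)}.
\end{equation}
We substitute $L$ for $\lambda$ and place everything that depends on $\alpha$ between two copies of $R_t=(I+tL)^{-k}$. For a pair of \emph{functions} $\theta=(\alpha,\tau)$, this defines the covariance operator
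\begin{equation}\label{eq:model}
\C_\theta=\int_0^\infty R_t\,w_t\,R_t\,\frac{dt}{t},
\qquad w_t(x)=\frac{c_k(\alpha(x))}{\tau(x)^2}\,t^{\alpha(x)},
\end{equation}
where $w_t$ acts by multiplication. For constant $\theta$ we have $\C_\theta=\tau^{-2}L^{-2\beta}$, the covariance operator of \eqref{eq:spde}.

The integrand in \eqref{eq:model} is the covariance operator of the solution to the local equation $(I+tL)^ku_t=w_t^{1/2}\mathcal W$. A quadrature rule in $t$ and a FEM basis $\{\varphi_i\}$ therefore give an approximation
\begin{equation}\label{eq:sum}
u_{h,m}(x)=\sum_{i=1}^{n_h}z_i\varphi_i(x),\qquad
\bs z=\sum_{j=-m}^m\bs z_j,\qquad \bs z_j\sim N(\bs 0,\bs Q_j^{-1})\ \text{independent},
\end{equation}
with sparse $\bs Q_j$. The matrix that maps $(\bs z_j)_j$ to the observation sites contains no model parameters. This is the structure that \citet{BSX} use for INLA, and their algorithms for the likelihood and for posterior sampling apply to it.

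\section{Whittle--Mat\'ern fields with varying smoothness}\label{sec:model}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L_2(\D)$, and $\widehat v(\xi)=\int v(x)e^{-i\xi\cdot x}dx$. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on the quantities fixed in the assumptions, but not on $\theta$, $h$, $m$ or the sample size $N$. Inequalities between operators are meant in the sense of quadratic forms.

\subsection{Model assumptions}

The domain and the operator are those of \citet{BSX}.

\begin{assumption}\label{as:L}
The set $\D\subset\mathbb R^d$, $d\le3$, is a bounded open convex polytope. The operator $L$ is generated by the form $a_L(v,v')=(\bs H\nabla v,\nabla v')+(\kappa^2v,v')$ on $H_0^1(\D)$ (Dirichlet case) or $H^1(\D)$ (Neumann case). Here $\bs H$ is symmetric, Lipschitz and uniformly positive definite, $\kappa$ is bounded, and $\essinf\kappa>0$ in the Neumann case.
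\end{assumption}

\begin{assumption}\label{as:theta}
Numbers $d/2<\alpha_-<\alpha_+$ and $0<\tau_-<1<\tau_+$ and an integer $k>\alpha_+/2$ are fixed. The parameter set $\Theta$ consists of all pairs of measurable functions $\alpha:\D\to[\alpha_-,\alpha_+]$ and $\tau:\D\to[\tau_-,\tau_+]$.
\end{assumption}

These two assumptions hold throughout. Since $w_t\lesssim\bar w(t):=t^{\alpha_-}+t^{\alpha_+}$, formula \eqref{eq:beta} shows that $0\le\C_\theta\lesssim L^{-\alpha_-}$. There is thus a centered Gaussian field $u$ with covariance operator $\C_\theta$, and it has continuous paths and uniformly bounded variance (Appendix~\ref{app:notation}). We denote its law by $\mu_\theta$ and its covariance function by $\varrho_\theta$.

\subsection{Local spectrum and regularity}

Rough coefficients in $L$ limit the regularity of $u$ whatever the value of $\alpha$. For statements about local behavior we therefore add the following condition, which places no restriction on $\alpha$ or $\tau$.

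\begin{assumption}\label{as:smooth}
The coefficients $\bs H$ and $\kappa$ are infinitely differentiable in the open set $\D$.
\end{assumption}

Up to the normalization of the Fourier transform, the stationary Mat\'ern field with parameters frozen at $x$ has the high-frequency spectrum
\[
f(x,\xi)=\tau(x)^{-2}\bigl(\xi^\top\bs H(x)\xi\bigr)^{-\alpha(x)}.
\]
The next result, proved in Appendix~\ref{app:local}, shows that $f$ is the local spectrum of $u$ and that $\nu=\alpha-d/2$ is its local smoothness.

\begin{proposition}\label{prop:local}
Let Assumption~\ref{as:smooth} hold, let $B$ be an open ball with $\overline B\subset\D$, and let $a=\essinf_B\alpha$. For every real $\chi\in C_c^\infty(B)$,
\[
\E|\widehat{\chi u}(\xi)|^2=\int\chi(x)^2f(x,\xi)\,dx+O(|\xi|^{-2a-2}),\qquad|\xi|\to\infty.
\]
Almost surely, $u\in H^r_{\rm loc}(B)$ if $r<\essinf_B\nu$, and $u\notin H^r_{\rm loc}(B)$ if $r>\essinf_B\nu$.
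\end{proposition}

\section{Rational approximation and GMRF representation}\label{sec:gmrf}

Consider a shape-regular family of triangulations of $\overline\D$ with mesh width $h\le1$. Let $V_h$ be the span of the piecewise linear hat functions $\varphi_1,\dots,\varphi_{n_h}$, with the boundary nodes omitted in the Dirichlet case. Define
\[
\bs L=\bigl(a_L(\varphi_i,\varphi_l)\bigr)_{i,l},\qquad
\widetilde{\bs C}=\operatorname{diag}\Bigl(\int_\D\varphi_i\Bigr),\qquad
\bs D_t=\operatorname{diag}\Bigl(\int_\D w_t\varphi_i\Bigr),
\]
and let $\bs P_t=\widetilde{\bs C}(\bs I+t\widetilde{\bs C}^{-1}\bs L)^k$, which is symmetric. The precision matrices in \eqref{eq:sum} are
\begin{equation}\label{eq:Q}
\bs Q_j=\sqrt m\;\bs P_{t_j}\bs D_{t_j}^{-1}\bs P_{t_j},\qquad t_j=e^{j/\sqrt m},\qquad |j|\le m.
\end{equation}
They are positive definite by construction and couple only nodes that are at most $2k$ edges apart. The smoothness function enters only through the diagonal matrices $\bs D_{t_j}$. Let $\varrho_\theta^{h,m}$ be the covariance function of $u_{h,m}$. The following bound, which includes the effect of mass lumping, is proved in Appendix~\ref{app:approx}.

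\begin{theorem}\label{thm:approx}
Let $r=2\alpha_--d/2$ and $c_0=\min\{\alpha_--d/4,\,2k-\alpha_+,\,\pi^2\}$. For all $h\le1$ and $m\ge1$,
\[
\sup_{\theta\in\Theta}\|\varrho_\theta-\varrho_\theta^{h,m}\|_{L_2(\D\times\D)}
\lesssim\mathcal E_{h,m}:=h^{\min\{r,2\}}\bigl(1+\one_{r=2}|\log h|\bigr)+e^{-c_0\sqrt m}.
\]
\end{theorem}

\begin{remark}
The two errors are balanced by $m$ of order $\log^2(1/h)$. For constant $\alpha=\alpha_-$ we have $r=4\beta-d/2$. The FEM rate is thus that of \citet[Proposition~2]{BSX}, without their loss of $\varepsilon$, and their factor $h^{-d/2}$ in the rational term is absent. For $r<2$ and quasi-uniform meshes the exponent is optimal, since by Weyl's law every operator of rank $n_h$ is at Hilbert--Schmidt distance $\gtrsim h^r$ from $L^{-\alpha_-}$.
\end{remark}

\section{Inference for the smoothness function}\label{sec:inference}

\subsection{Identifiability}

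Two parameter values can be distinguished with certainty from one realization exactly when the corresponding laws are mutually singular. A rough part of the field may hide a smoother part that is interlaced with it. The next theorem, proved in Appendix~\ref{app:ident}, gives the exact gap in smoothness at which this starts to happen.

\begin{theorem}\label{thm:ident}
\textup{(a)} Let $\theta,\theta'\in\Theta$ be used with possibly different operators $L,L'$ satisfying Assumption~\ref{as:smooth}, and suppose that $\mu_\theta$ and $\mu_{\theta'}$ are not mutually singular. Then, for every ball $B$ with $\overline B\subset\D$, we have $\alpha'(x)=\alpha(x)$ and $f'(x,\cdot)=f(x,\cdot)$ for almost every $x$ in
\[
\bigl\{x\in B:\ \alpha(x)\le\essinf_B\alpha+d/4\bigr\}.
\]
In particular, $\alpha'=\alpha$ almost everywhere in $\D$ if $\alpha_+-\alpha_-\le d/4$, or if $\alpha$ is continuous at almost every point.

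\textup{(b)} Suppose that $\alpha_-+d/4<\alpha_*<\alpha_+$, and fix $L$. There is an open set $O\subset\D$ of arbitrarily small measure such that the laws $\mu_\theta$ are mutually equivalent for all $\theta\in\Theta$ with $(\alpha,\tau)=(\alpha_-,1)$ on $O$ and $\alpha\ge\alpha_*$ on $\D\setminus O$.
\end{theorem}

Under Assumption~\ref{as:smooth}, the smoothness function is therefore identifiable throughout $\Theta$ if and only if $\alpha_+-\alpha_-\le d/4$. For $d=1$, the same gap of $1/4$ governs when one fractional Brownian motion hides another that is added to it \citep{Che,vZ}.

\subsection{Optimal estimation from noisy observations}

Suppose now that we observe the pairs $(x_i,y_i)$, where
\begin{equation}\label{eq:data}
y_i=u(x_i)+\epsilon_i,\qquad i=1,\dots,N.
\end{equation}

\begin{assumption}\label{as:data}
The sites $x_i$ are i.i.d.\ with a bounded density $p$ that is positive and infinitely differentiable in $\D$. The errors $\epsilon_i$ are i.i.d.\ with mean zero and variance $\sigma^2>0$. The sites, the errors and $u$ are independent.
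\end{assumption}

Let $P_\theta$ be the law of the data. Fix $s>0$, a constant $C_*>0$, an open convex set $U\subset\D$ and a compact set $U_0\subset U$. Let $\mathcal H^s(U)$ be the class of functions on $U$ whose derivatives of orders $1,\dots,\lceil s\rceil-1$ are bounded by $C_*$, and whose derivatives of order $\lceil s\rceil-1$ are H\"older continuous with exponent $s+1-\lceil s\rceil$ and constant $C_*$. Put
\[
\Theta^s=\{\theta\in\Theta:\alpha|_U\in\mathcal H^s(U)\},\qquad
r_N(a)=N^{-\frac{d}{2a}\cdot\frac{s}{2s+d}}.
\]
In this class $\tau$ is only measurable, and so is $\alpha$ outside $U$.

The estimator is based on the identity $f(x,\xi)=4^{\alpha(x)}f(x,2\xi)$, which is linear in $4^\alpha$ and involves no other parameter. Fix a nonzero even function $\omega\ge0$ in $C_c^\infty(\{1<|\xi|<2\})$, let $\Omega(z)=\int\omega(\xi)\cos(\xi\cdot z)\,d\xi$, and define the local energy at frequency $K$ by
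\[
\widehat T_K(\chi,\chi')=\frac1{N(N-1)}\sum_{i\ne j}y_iy_j\,\chi(x_i)\chi'(x_j)\,\Omega\bigl(K(x_i-x_j)\bigr).
\]
Fix also a smooth function $0\le\psi\le1$, compactly supported in the unit ball, with $\psi(0)=1$. Given $x\in U_0$ and $K$, let $b=K^{-d/(2s+d)}$. For multi-indices $|\gamma|<s$, set
\[
\chi_\gamma(z)=\psi\Bigl(\frac{z-x}b\Bigr)\Bigl(\frac{z-x}b\Bigr)^\gamma,\qquad
\widehat{\bs\Gamma}=\bigl(\widehat T_{2K}(\chi_\gamma,\chi_{\gamma'})\bigr)_{\gamma,\gamma'},\qquad
\widehat{\bs v}=\bigl(\widehat T_K(\chi_\gamma,\chi_0)\bigr)_\gamma .
\]
Define $4^{\widehat\alpha_K}$ as the coordinate $\gamma=0$ of $\widehat{\bs\Gamma}^{-1}\widehat{\bs v}$, truncated to $[4^{\alpha_-},4^{\alpha_+}]$, with $\widehat\alpha_K=\alpha_-$ if $\widehat{\bs\Gamma}$ is singular. To choose $K$, compute the pilot $\widetilde\alpha=\widehat\alpha_{K_0}$ with $K_0=N^{1/(2\alpha_+)}$, and let $\widehat K$ be the largest power of two not exceeding $N^{1/(2\widetilde\alpha)}$. The estimator is $\widehat\alpha(x)=\widehat\alpha_{\widehat K}$. It uses none of $\tau$, $\bs H$, $\kappa$, $k$, $p$ and $\sigma$. The following result is proved in Appendix~\ref{app:minimax}.

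\begin{theorem}\label{thm:minimax}
Let Assumptions~\ref{as:smooth} and \ref{as:data} hold.

\textup{(a)} For all $M>0$ and all large $N$,
\[
\sup_{x\in U_0}\ \sup_{\theta\in\Theta^s}P_\theta\bigl(|\widehat\alpha(x)-\alpha(x)|>M\,r_N(\alpha(x))\bigr)\lesssim M^{-2}+r_N(\alpha_+)^2\log^2N.
\]

\textup{(b)} Let the errors be Gaussian, $x\in U_0$ and $a\in(\alpha_-,\alpha_+)$. There is $c>0$ such that, for all large $N$ and every estimator $\check\alpha$,
\[
\sup_{\theta\in\Theta^s,\ \|\alpha-a\|_\infty\le1/\log N}P_\theta\bigl(|\check\alpha-\alpha(x)|\ge c\,r_N(a)\bigr)\ge\tfrac14 .
\]
This holds even if $L$, $p$ and $\sigma$ are known.
\end{theorem}

\begin{remark}
The rate is the classical nonparametric rate for the effective sample size $N^{d/(2\nu(x)+d)}$. It depends on the value of $\nu$ at $x$ alone, so rougher regions elsewhere do not slow it down.
\end{remark}

\subsection{Bayesian inference with the sparse model}

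In this subsection the errors are Gaussian, and $L$ and $\sigma$ are known. Let $P_\theta^{h,m}$ be the law of the data when $u$ is replaced by $u_{h,m}$ in \eqref{eq:data}. For a prior $\pi$, let $\pi^{h,m}(\cdot\mid\text{data})$ be the posterior computed from this sparse model.

For a law $Q$ of the data, the Kullback--Leibler divergence $\KL(P_\theta\|Q)$ is the regret of sequential prediction with $Q$. That is, it equals the expected cumulative negative log-score of $Q$ minus that of exact kriging with the true parameters.

We use a random series prior $\pi_*$ of the kind studied by \citet{SG}. Draw an integer $J\ge1$ with probability proportional to $e^{-J^d}$. Expand $\alpha$ and $\log\tau$ in the tensor Chebyshev polynomials of degree less than $J$ in each variable, on a cube containing $\D$, with independent standard normal coefficients. Then truncate both functions to their admissible ranges. Appendix~\ref{app:bayes} contains the proof of our last result.

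\begin{theorem}\label{thm:bayes}
Let Assumptions~\ref{as:smooth} and \ref{as:data} hold with Gaussian errors, and let $\vartheta=(2\alpha_--d)/(2\alpha_--d/2)$. Choose $h$ and $m$ so that $N\mathcal E_{h,m}^\vartheta\to0$.

\textup{(a)} $\sup_{\theta\in\Theta}\KL(P_\theta\|P_\theta^{h,m})\lesssim N\mathcal E_{h,m}^\vartheta$.

\textup{(b)} For every prior $\pi$ on $\Theta^s$, every $x\in U_0$ and every $M>0$,
\[
\limsup_{N\to\infty}\int\E_\theta\,\pi^{h,m}\bigl(\theta':|\alpha'(x)-\alpha(x)|>Mr_N(\alpha(x))\bigm|\text{\rm data}\bigr)\,\pi(d\theta)\lesssim M^{-2}.
\]

\textup{(c)} For $a\in[\alpha_-,\alpha_+)$, let $\Theta^s_a$ be the set of $\theta\in\Theta$ with $\alpha\ge a$ and $\alpha,\log\tau\in\mathcal H^s(\D)$. With $Q_*=\int P_\theta^{h,m}\pi_*(d\theta)$, we have for large $N$
\[
N^{\frac{d^2}{2a(2s+d)}}\lesssim\inf_Q\sup_{\theta\in\Theta_a^s}\KL(P_\theta\|Q)
\le\sup_{\theta\in\Theta_a^s}\KL(P_\theta\|Q_*)\lesssim N^{\frac{d^2}{2a(2s+d)}}\log^2N.
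\]
\end{theorem}

The condition on $h$ and $m$ holds with $h$ a negative power of $N$ and $m$ a multiple of $\log^2N$. Neither this choice nor $\pi_*$ depends on $s$ or $a$, so part (c) is adaptive.

\section{Discussion}\label{sec:discussion}

Moving the fractional exponent into the noise variances makes the smoothness a spatial parameter that can be handled with sparse matrices. The construction allows jumps, such as at a coastline, without adapting the mesh to them. The same representation yields the identifiability threshold and the optimal estimation rate.

The results have limits. When $\theta$ varies, \eqref{eq:model} is a new model which depends on $k$, although its local spectrum does not. We make no claim about the operator of \citet{Ra}. The estimation theory assumes random sites and smooth $\bs H$ and $\kappa$. Theorem~\ref{thm:bayes}(b) is averaged over the prior, and pointwise posterior contraction for each fixed parameter value remains open. We have not optimized the quadrature nodes or the mesh condition in Theorem~\ref{thm:bayes}, and we have not tested the method numerically.

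\appendix

\section{Notation and basic estimates}\label{app:notation}

For operators and matrices, $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_1$ denote the operator, Hilbert--Schmidt and trace norms. For self-adjoint $X$ and $Y$,
\begin{equation}\label{eq:mono}
-Y\le X\le Y\quad\Longrightarrow\quad\|X\|_\HS\le\|Y\|_\HS .
\end{equation}
For matrices this follows from $\tr Y^2-\tr X^2=\tr((Y-X)(Y+X))\ge0$, and for operators by passing to finite sections.

Let $(\lambda_l,e_l)$ be the eigenpairs of $L$. Under Assumption~\ref{as:L} we have $\lambda_1>0$ and $\|v\|_{H^2}\lesssim\|Lv\|$ \citep[Theorems 3.2.1.2 and 3.2.1.3]{Gri}. If $v$ is in the span of the $e_l$ with $\lambda_l\le\Lambda$, the Gagliardo--Nirenberg inequality gives $\|v\|_\infty\lesssim\|v\|^{1-d/4}\|v\|_{H^2}^{d/4}\lesssim\Lambda^{d/4}\|v\|$. Hence
\begin{equation}\label{eq:weyl}
\sup_x\sum_{\lambda_l\le\Lambda}e_l(x)^2\lesssim\Lambda^{d/2}\quad(\Lambda>0),\qquad\text{and so}\qquad\lambda_l\gtrsim l^{2/d}.
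\end{equation}

Suppose $0\le\C\lesssim L^{-\alpha_-}$. Then $\C^{1/2}$ maps $L_2$ boundedly into the domain of $L^{\alpha_-/2}$. By interpolation this domain embeds into $H^{\min\{\alpha_-,2\}}(\D)$, and thus into a H\"older space. So $\C$ has a bounded H\"older continuous kernel, and Kolmogorov's criterion gives a continuous field. We write $[\C]$ for the matrix of this kernel at the sites $x_1,\dots,x_N$. The map $\C\mapsto[\C]$ extends linearly to differences and preserves order.

\begin{lemma}\label{lem:trace}
Let $0\le\C\lesssim L^{-\alpha_-}$, $0\le Y\le I$ and $g(\lambda)=\lambda/(1+\lambda)$. Under Assumption~\ref{as:data},
\[
\E\tr\bigl((\sigma^2\bs I+[\C])^{-1}[\C^{1/2}Y\C^{1/2}]\bigr)\le\tr\bigl(Y\,g(\sigma^{-2}\|p\|_\infty N\C)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Vv=((\C^{1/2}v)(x_i))_{i\le N}$. The two kernel matrices are $VV^*$ and $VYV^*$, so the trace on the left is $\tr(Yg(\sigma^{-2}V^*V))$. We have $\E V^*V\le\|p\|_\infty N\C$, and $g$ is operator concave and operator monotone. Jensen's inequality gives the claim.
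\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{app:approx}

\emph{Operator form.} Let $\Pi_h$ be the $L_2$-projection onto $V_h$ and $I_h$ the nodal interpolant. Define operators on $V_h$ by
\[
(L_hv,v')=a_L(v,v'),\qquad(\M v,v')=\int I_h(vv'),\qquad(W_tv,v')=\int w_tI_h(vv').
\]
Operators on $V_h$ are extended by zero on $V_h^\perp$. Put $G=(\M+tL_h)^{-1}$ and $S_t=(G\M)^{k-1}G$. The coefficient vector of $S_tv$ is $\bs P_t^{-1}((v,\varphi_i))_i$. By \eqref{eq:Q}, the covariance operator of $u_{h,m}$ is therefore
\[
\C_\theta^{h,m}=m^{-1/2}\sum_{|j|\le m}S_{t_j}W_{t_j}S_{t_j},
\]
and the error in the theorem is $\|\C_\theta-\C_\theta^{h,m}\|_\HS$.

On a simplex with barycentric coordinates $\phi_i$, an affine function $v$ with vertex values $v_i$ satisfies
\[
I_h(v^2)-v^2=\sum_{i<l}\phi_i\phi_l(v_i-v_l)^2\in[0,h^2|\nabla v|^2].
\]
The element mass matrix also gives $\int I_h(v^2)\le(d+2)\int v^2$. With $E=\M-I$, it follows that on $V_h$
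\begin{equation}\label{eq:lump}
0\le E\le(d+1)I,\qquad E\lesssim h^2L_h,\qquad0\le W_t-\Pi_hw_t\Pi_h\lesssim\bar w(t)E.
\end{equation}
The last bound needs no regularity of $w_t$, because $I_h(v^2)-v^2$ is pointwise nonnegative.

Let $\widetilde L=\M^{-1/2}L_h\M^{-1/2}$. By the min-max principle its $l$th eigenvalue is at least $\lambda_l/(d+2)$, and
\begin{equation}\label{eq:S}
S_t=\M^{-1/2}(I+t\widetilde L)^{-k}\M^{-1/2}.
\end{equation}
Since $d<4$, \eqref{eq:weyl} gives
\begin{equation}\label{eq:norms}
\|R_t\|+\|S_t\|\lesssim(1+t)^{-k},\qquad\|R_t\|_\HS+\|S_t\|_\HS\lesssim t^{-d/4}(1+t)^{d/4-k}.
\end{equation}
The case $k=1$ of these bounds applies to $G$.

\emph{Spatial error.} Put $\zeta(t)=\min\{1,h^2(1+t)/t\}$ and $G_0=(I+tL_h)^{-1}\Pi_h$. We have
\[
(I+tL)^{-1}-G_0=t\,(t+L_h^{-1}\Pi_h)^{-1}(L^{-1}-L_h^{-1}\Pi_h)(t+L^{-1})^{-1},
\]
and the Aubin--Nitsche estimate gives $\|L^{-1}-L_h^{-1}\Pi_h\|\lesssim h^2$ \citep[Section~3.2]{Cia}. This difference thus has norm $\lesssim\min\{h^2/t,(1+t)^{-1}\}=\zeta(t)/(1+t)$.

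Next, $GL_hG\le G/t$ and $G^2\lesssim G/(1+t)$, so \eqref{eq:lump} yields
\begin{equation}\label{eq:GEG}
0\le GEG\lesssim\frac{\zeta(t)}{1+t}\,G.
\end{equation}
The same holds for $G_0$. Consequently
\[
\|G_0-G\|=\|G_0EG\|\le\|G_0EG_0\|^{1/2}\|GEG\|^{1/2}\lesssim\frac{\zeta(t)}{1+t}.
\]
In $S_t$, replace the factors $\M$ by $I$ one at a time, using \eqref{eq:GEG}, and then replace the factors $G$ by $(I+tL)^{-1}$. This gives $\|S_t-R_t\|\lesssim\zeta(t)(1+t)^{-k}$. Now decompose
\[
S_tW_tS_t-R_tw_tR_t=S_t(W_t-\Pi_hw_t\Pi_h)S_t+(S_t-R_t)w_tS_t+R_tw_t(S_t-R_t).
\]
The first term lies between $0$ and a multiple of $\bar w(t)(G\M)^{k-1}GEG(\M G)^{k-1}$. By \eqref{eq:mono}, \eqref{eq:norms} and \eqref{eq:GEG}, each of the three terms has Hilbert--Schmidt norm $\lesssim\zeta(t)\Phi(t)$, where
\[
\Phi(t)=t^{\alpha_--d/4}\quad(t\le1),\qquad\Phi(t)=t^{\alpha_+-2k}\quad(t>1).
\]
Splitting $\int_0^\infty\zeta(t)\Phi(t)\,dt/t$ at $h^2$ and at $1$ gives the first term of $\mathcal E_{h,m}$.

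\emph{Quadrature error.} The function $\Psi(z)=S_{e^z}W_{e^z}S_{e^z}$, with $t^{\alpha(x)}=e^{z\alpha(x)}$, is analytic for $|\operatorname{Im}z|<\pi/2$. In this strip, $|1+e^z\lambda|\ge(1+|e^z|\lambda)/\sqrt2$ for $\lambda>0$, and $\|W_{e^z}\|\lesssim\bar w(|e^z|)$. Hence \eqref{eq:S} gives $\|\Psi(z)\|_\HS\lesssim\Phi(|e^z|)$.

Suppose that a function is analytic in this strip, tends to zero uniformly at infinity, and has absolute integral at most $A$ on each horizontal line. Then the trapezoidal rule on $\mathbb R$ with step $\delta$ has error at most $2A/(e^{\pi^2/\delta}-1)$ \citep[Theorem~5.1]{TW}. Apply this to $(\Psi(z),Z)_\HS$ with $\|Z\|_\HS=1$ and $\delta=m^{-1/2}$. The infinite rule has error $\lesssim e^{-\pi^2\sqrt m}$. The omitted terms $|j|>m$ contribute $\lesssim e^{-(\alpha_--d/4)\sqrt m}+e^{-(2k-\alpha_+)\sqrt m}$. \qed

\section{Localization and proof of Proposition \ref{prop:local}}\label{app:local}

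Let Assumption~\ref{as:smooth} hold, and fix $\rho>0$ and a compact subset of $\D$. Let $B$ be a ball of radius $b$ in this subset, and suppose that $\alpha\ge a\ge\alpha_-$ almost everywhere on $B$. Let $K\ge1$ satisfy
\[
\varepsilon:=(bK)^{-1}\le K^{-\rho}.
\]
We write $q\in\Sy(A)$ if $q$ is smooth, supported in $\overline B$, and $\|\partial^\gamma q\|_\infty\le C_\gamma Ab^{-|\gamma|}$ for all $\gamma$. Here and below, constants do not depend on $B$, $K$, $\xi$ or $t$. Let $\F_\chi v$ be the restriction of $\widehat{\chi v}$ to the annulus $K\le|\xi|\le2K$.

\begin{lemma}\label{lem:wkb}
Let $\chi,\chi'\in\Sy(1)$ be real. For $K\le|\xi|\le2K$,
\begin{equation}\label{eq:spectrum}
\operatorname{Re}\E\bigl[\widehat{\chi u}(\xi)\,\overline{\widehat{\chi'u}(\xi)}\bigr]=\int\chi\chi'f(\cdot,\xi)+O(b^d\varepsilon^2K^{-2a}).
\end{equation}
Moreover, $\|\F_\chi\C_\theta^{1/2}\|\lesssim K^{-a}$ and $\|\F_\chi\C_\theta^{1/2}\|_\HS\lesssim K^{-a}(bK)^{d/2}$.
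\end{lemma}

\begin{proof}
We use a resolvent parametrix in the manner of \citet{See}. Only $R_t$ is expanded, so $w_t$ is never differentiated. Let $\mathrm e_\xi(z)=e^{i\xi\cdot z}$ and $\ell(z)=\xi^\top\bs H(z)\xi$. Then
\[
(I+tL)(\mathrm e_\xi q)=\mathrm e_\xi(1+t\ell)(q+\mathcal Pq),\qquad\mathcal P=i\mathcal P_1+\mathcal P_2,
\]
with the real operators
\[
\mathcal P_1q=-\frac{t}{1+t\ell}\bigl(\bs H\xi\cdot\nabla q+\nabla\cdot(q\bs H\xi)\bigr),\qquad\mathcal P_2q=\frac t{1+t\ell}Lq.
\]
On $B$, the function $(1+t\ell)^{-1}$ and each of its derivatives are $O((1+tK^2)^{-1})$. Hence $\mathcal P_n$ maps $\Sy(A)$ into $\Sy(\varepsilon^nA)$ for $n=1,2$.

Fix a large integer $J$. For $q\in\Sy(A)$, let $\widetilde q=\sum_{n<J}(-\mathcal P)^n(q/(1+t\ell))$. Then $\widetilde q\in\Sy(A/(1+tK^2))$, and the sum telescopes to give $(I+tL)(\mathrm e_\xi\widetilde q)-\mathrm e_\xi q\in\mathrm e_\xi\Sy(\varepsilon^JA)$. The function $\mathrm e_\xi\widetilde q$ has compact support, so it is in the domain of $L$, and
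\[
\|(I+tL)^{-1}(\mathrm e_\xi q)-\mathrm e_\xi\widetilde q\|\lesssim(1+t)^{-1}\varepsilon^Jb^{d/2}A.
\]
Applying this step $k$ times, and writing $A_t=(1+tK^2)^{-k}$, we obtain
\begin{equation}\label{eq:wkb}
R_t(\mathrm e_\xi\chi)=\mathrm e_\xi q_{t,\xi}+r_{t,\xi},\qquad q_{t,\xi}\in\Sy(A_t),\qquad\|r_{t,\xi}\|\lesssim(1+t)^{-k}\varepsilon^Jb^{d/2}.
\end{equation}
The terms of first order in $\varepsilon$ contain exactly one factor $i\mathcal P_1$. Thus
\[
q_{t,\xi}=(1+t\ell)^{-k}\chi+iq_1+q_2,\qquad q_1\in\Sy(\varepsilon A_t)\text{ real},\qquad q_2\in\Sy(\varepsilon^2A_t).
\]
If $q'_{t,\xi}$ corresponds to $\chi'$, it follows that $\operatorname{Re}(q_{t,\xi}\overline{q'_{t,\xi}})=\chi\chi'(1+t\ell)^{-2k}+O(\varepsilon^2A_t^2\one_B)$.

The left side of \eqref{eq:spectrum} is $\operatorname{Re}\int(w_tR_t(\mathrm e_\xi\chi),R_t(\mathrm e_\xi\chi'))\,dt/t$. By \eqref{eq:beta}, for each $z\in B$,
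\[
\int_0^\infty w_t(z)(1+t\ell(z))^{-2k}\frac{dt}t=f(z,\xi),\qquad\int_0^\infty w_t(z)A_t^2\,\frac{dt}t=\frac{K^{-2\alpha(z)}}{\tau(z)^2}.
\]
The terms containing a remainder contribute $\lesssim\varepsilon^Jb^d\int\bar w(t)(1+t)^{-2k}dt/t\lesssim\varepsilon^Jb^d$. Since $\varepsilon\le K^{-\rho}$, this proves \eqref{eq:spectrum} if $J$ is large. Integrating \eqref{eq:spectrum} over the annulus with $\chi'=\chi$ gives the Hilbert--Schmidt bound.

For the operator norm, let $c(\xi)$ have norm one in $L_2$ of the annulus, so that $\F_\chi^*c=\chi\int c(\xi)\mathrm e_\xi\,d\xi$. Integration by parts gives
\[
|(\mathrm e_\xi q_{t,\xi},\mathrm e_{\xi'}q_{t,\xi'})|\lesssim A_t^2b^d(1+b|\xi-\xi'|)^{-d-1}.
\]
By Schur's test and \eqref{eq:wkb}, $R_t\F_\chi^*c$ is a function supported in $\overline B$ with norm $\lesssim A_t$, plus a function with norm $\lesssim(1+t)^{-k}\varepsilon^{J-d/2}$. On $B$ we have $w_t\lesssim t^a+t^{\alpha_+}$. Therefore $\|\C_\theta^{1/2}\F_\chi^*c\|^2\lesssim K^{-2a}+\varepsilon^{2J-d}\lesssim K^{-2a}$.
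\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
The expansion is \eqref{eq:spectrum} with $B$ fixed. It gives $\E|\widehat{\chi u}(\xi)|^2=O(|\xi|^{-2a})$, so $\E\|\chi u\|_{H^r}^2<\infty$ for $r<a-d/2$.

If $r>a-d/2$, choose $\eta\in(0,1)$ with $r>a+\eta-d/2$, and choose $\chi$ with $\int\chi^2\one_{\alpha<a+\eta}>0$. Then $\E|\widehat{\chi u}(\xi)|^2$ is at least a positive multiple of $|\xi|^{-2a-2\eta}$ for large $|\xi|$, so $\E\|\chi u\|_{H^r}^2=\infty$. By the Gaussian zero-one law and Fernique's theorem \citep[Chapter~2]{Bog}, this norm is almost surely infinite.
\end{proof}

We record the consequences of Lemma~\ref{lem:wkb} for quadratic forms. With $\omega_K=\omega(\cdot/K)$, let
\[
\mathcal A_K=\tfrac12K^{-d}(\F_\chi^*\omega_K\F_{\chi'}+\F_{\chi'}^*\omega_K\F_\chi),\qquad T_K(\chi,\chi')=(u,\mathcal A_Ku).
\]
The kernel of $\mathcal A_K$ is the symmetrization of $\chi(z)\chi'(z')\Omega(K(z-z'))$. The function $F(z)=\int\omega(\xi)f(z,\xi)\,d\xi$ is bounded above and away from zero, and \eqref{eq:spectrum} gives
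\begin{equation}\label{eq:mean}
\E T_K(\chi,\chi')=\int\chi\chi'K^{-2\alpha}F+O(b^d\varepsilon^2K^{-2a}).
\end{equation}
The operator $\mathcal B_K=\C_\theta^{1/2}\mathcal A_K\C_\theta^{1/2}$ satisfies $\|\mathcal B_K\|\lesssim K^{-2a-d}$ and $\|\mathcal B_K\|_1\lesssim b^dK^{-2a}$. Hence, for $K'\ge K$,
\begin{equation}\label{eq:cov}
|\operatorname{Cov}(T_K,T_{K'})|=2|\tr(\mathcal B_K\mathcal B_{K'})|\lesssim b^dK^{-2a}(K')^{-2a-d}.
\end{equation}

\section{Proof of Theorem \ref{thm:ident}}\label{app:ident}

We use the Feldman--H\'ajek theorem \citep[Chapters 2 and 6]{Bog}. Two Gaussian measures are either equivalent or mutually singular. Centered ones with injective covariance operators are equivalent if $\C\lesssim\C'\lesssim\C$ and $\C^{-1/2}(\C'-\C)\C^{-1/2}$ is Hilbert--Schmidt.

\begin{proof}[Proof of (a)]
The two laws are equivalent. Let $a$ be the smaller of $\essinf_B\alpha$ and $\essinf_B\alpha'$, and fix a real $\chi\in C_c^\infty(B)$. Put $K_n=e^n$ and $Z_n=K_n^{2a+d/2}T_{K_n}(\chi,\chi)$. By \eqref{eq:cov}, $\operatorname{Cov}(Z_n,Z_{n'})=O(e^{-d|n-n'|/2})$ under either law, for large $n,n'$. The Ces\`aro means of $Z_n-\E_\theta Z_n$ thus tend to zero in $\mu_\theta$-probability. So do those of $Z_n-\E_{\theta'}Z_n$, by equivalence. Hence the Ces\`aro means of the numbers $\E_\theta Z_n-\E_{\theta'}Z_n$ tend to zero.

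By \eqref{eq:mean}, these numbers equal $c_n+O(K_n^{d/2-2})=c_n+o(1)$, where
\[
c_n=\int\chi^2\bigl(e^{n(2a+d/2-2\alpha)}F-e^{n(2a+d/2-2\alpha')}F'\bigr)=\int y^n\,\mathfrak m(dy).
\]
Here $\mathfrak m$ is the difference of the images of $\chi^2F\,dz$ and $\chi^2F'\,dz$ under $e^{2a+d/2-2\alpha}$ and $e^{2a+d/2-2\alpha'}$. It is a finite signed measure with compact support in $(0,\infty)$.

Since the Ces\`aro means of $c_n$ tend to zero, $c_n=o(n)$. The Cauchy transform $\int(\zeta-y)^{-1}\mathfrak m(dy)=\sum_nc_n\zeta^{-n-1}$ therefore continues analytically to $|\zeta|>1$. By Stieltjes inversion, $\mathfrak m$ vanishes on $(1,\infty)$. Ces\`aro convergence implies Abel convergence, so dominated convergence gives
\[
\mathfrak m(\{1\})=\lim_{\zeta\uparrow1}\int\frac{1-\zeta}{1-\zeta y}\,\mathfrak m(dy)=\lim_{\zeta\uparrow1}(1-\zeta)\sum_nc_n\zeta^n=0.
\]
It follows that $\int\chi^2(\one_{\alpha\le q}F-\one_{\alpha'\le q}F')=0$ for every $q\le a+d/4$. The functions $\chi^2$ span $C_c^\infty(B)$ by polarization, so $\one_{\alpha\le q}F=\one_{\alpha'\le q}F'$ almost everywhere in $B$.

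Let $q$ run through $a+d/4$ and all smaller rationals. As $F,F'>0$, we get $\alpha=\alpha'$ and $F=F'$ almost everywhere on $B\cap\{\min(\alpha,\alpha')\le a+d/4\}$. In particular, both essential infima equal $a$. Letting $\omega$ run through a countable family that concentrates at a dense set of pairs $\pm\xi$ gives $f=f'$ on the same set. In the two special cases, almost all of $\D$ is covered by countably many balls on which $\alpha$ oscillates by at most $d/4$.
\end{proof}

\begin{proof}[Proof of (b)]
Write $a=\alpha_-$. Choose $\eta\in(0,1)$ with $\alpha_*-a-\eta>d/4$ and $a+2\eta<2k$, and let $\delta,c\in(0,1)$. For $n\ge1$, cut $\D$ by a cubic grid into convex cells of diameter at most $c2^{-n}$. Let $\Pi_n$ be the orthogonal projection that averages over these cells. In each cell choose an open subset with the fraction $\delta_n=\delta2^{-n\eta}$ of its volume. Let $O_n$ be the union of these subsets, and let $O=\bigcup_nO_n$. The measure of $O$ tends to zero with $\delta$.

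Since $\|\one_{O_n}\Pi_nv\|^2=\delta_n\|\Pi_nv\|^2$,
\[
\delta_n\|v\|^2\le2\|\one_Ov\|^2+3\|v-\Pi_nv\|^2.
\]
Poincar\'e's inequality on convex sets gives $I-\Pi_n\le Cc^24^{-n}L$. The left side is a projection and $\lambda\mapsto\lambda^\eta$ is operator monotone, so $I-\Pi_n\le(Cc^24^{-n}L)^\eta$. Given $t\in(0,1)$, take $n$ with $2^{-n}\le t<2^{1-n}$ to obtain
\[
2\,\one_O\ge\delta(t/2)^\eta I-3(Cc^2)^\eta t^{2\eta}L^\eta .
\]
For $\lambda\ge\lambda_1$ we have
\[
\int_0^1\frac{t^{a+\eta}}{(1+t\lambda)^{2k}}\frac{dt}t\gtrsim\lambda^{-a-\eta},\qquad
\int_0^1\frac{t^{a+2\eta}\lambda^\eta}{(1+t\lambda)^{2k}}\frac{dt}t\lesssim\lambda^{-a-\eta}.
\]
If $c$ is small in terms of $\delta$, every $\theta$ in the statement therefore satisfies
\[
\C_\theta\ge c_k(a)\int_0^1t^aR_t\one_OR_t\,\frac{dt}t\gtrsim L^{-a-\eta},
\]
with a constant depending on $\delta$. In particular, $Z=L^{-(a+\eta)/2}\C_\theta^{-1/2}$ extends to a bounded operator.

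For two such parameters, $|w_t-w_t'|\lesssim t^{\alpha_*}+t^{\alpha_+}$, so $\pm(\C_{\theta'}-\C_\theta)\lesssim L^{-\alpha_*}$. Hence $\C_\theta\lesssim\C_{\theta'}\lesssim\C_\theta$ and
\[
\pm\,\C_\theta^{-1/2}(\C_{\theta'}-\C_\theta)\C_\theta^{-1/2}\lesssim Z^*L^{-(\alpha_*-a-\eta)}Z.
\]
The right side is Hilbert--Schmidt by \eqref{eq:weyl}, because $\alpha_*-a-\eta>d/4$. The claim follows from \eqref{eq:mono}.
\end{proof}

\section{Proof of Theorem \ref{thm:minimax}}\label{app:minimax}

The choice $b=K^{-d/(2s+d)}$ gives
\begin{equation}\label{eq:balance}
\varepsilon=(bK)^{-1}=K^{-2s/(2s+d)},\qquad b^s=\varepsilon^{d/2},
\end{equation}
and $b^s=r_N(a)$ when $K=N^{1/(2a)}$. Let $B$ be the ball of radius $b$ centered at $x$. For large $K$ it lies in a fixed compact subset of $U$.

\begin{proof}[Proof of (a)]
First let $K$ be deterministic, with $K_0/2\le K\lesssim N^{1/(2\alpha(x))}$. The oscillation of $\alpha$ on $B$ is $O(b^{\min\{s,1\}})=O(1/\log K)$. Thus $K^{-2\alpha(z)}$ is comparable to $K^{-2\alpha(x)}$ on $B$. Put $a=\inf_B\alpha$ and $\Lambda=b^dK^{-2a}$, and note that $N^{-1}\lesssim K^{-2a}$.

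Let $\chi,\chi'$ be two of the functions $\chi_\gamma$. They belong to $\Sy(1)$, and so do $p\chi$ and $p\chi'$. Given $u$, the quantity $\widehat T_K(\chi,\chi')$ is a $U$-statistic with mean $T_K(p\chi,p\chi')$. Hoeffding's variance formula gives
\[
\E\operatorname{Var}(\widehat T_K\mid u)\lesssim N^{-1}\E\bigl[y_1^2\,(\mathcal A_K(pu))(x_1)^2\bigr]+N^{-2}\E\bigl[y_1^2y_2^2\,\mathcal A_K(x_1,x_2)^2\bigr].
\]
The variance of $u$ is bounded, and $\E X^2Y^2\le3\,\E X^2\,\E Y^2$ for centered jointly Gaussian variables. The two expectations are therefore $\lesssim\|\mathcal A_Kp\,\C_\theta^{1/2}\|_\HS^2$ and $\lesssim\|\mathcal A_K\|_\HS^2$. Use Lemma~\ref{lem:wkb} together with $\F_\chi p=\F_{p\chi}$, $\|\F_\chi\|\lesssim1$ and $\|\F_\chi\|_\HS^2\lesssim(bK)^d$. Adding the variance \eqref{eq:cov} of the conditional mean, we find
\[
\operatorname{Var}\widehat T_K\lesssim b^dK^{-d}\bigl(K^{-4a}+N^{-1}K^{-2a}+N^{-2}\bigr)\lesssim\Lambda^2\varepsilon^d.
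\]
The error in \eqref{eq:mean} is $O(\Lambda\varepsilon^2)$, and $\varepsilon^2\le\varepsilon^{d/2}$. The same bounds hold at frequency $2K$. By \eqref{eq:balance},
\begin{equation}\label{eq:mse}
\E\|\widehat{\bs\Gamma}-\bs\Gamma\|^2+\E|\widehat{\bs v}-\bs v|^2\lesssim\Lambda^2b^{2s},
\end{equation}
where
\[
\Gamma_{\gamma\gamma'}=\int p^2\chi_\gamma\chi_{\gamma'}(2K)^{-2\alpha}F,\qquad v_\gamma=\int p^2\chi_\gamma\chi_0\,4^\alpha(2K)^{-2\alpha}F.
\]

The weight $p^2(2K)^{-2\alpha}F$ is comparable to $K^{-2a}$ on $B$, so the smallest eigenvalue of $\bs\Gamma$ is at least $c\Lambda$ for some $c>0$. Taylor's theorem gives $4^\alpha\chi_0=\sum_\gamma g_\gamma\chi_\gamma+O(b^s)$, with $g_0=4^{\alpha(x)}$ and $|\bs g|\lesssim1$. Hence $|\bs v-\bs\Gamma\bs g|\lesssim\Lambda b^s$. No regularity of the weight is needed here, since the same weight occurs in $\bs\Gamma$ and $\bs v$.

By \eqref{eq:mse}, $\|\widehat{\bs\Gamma}-\bs\Gamma\|\le c\Lambda/2$ except with probability $O(b^{2s})$. On this event,
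\[
|\widehat{\bs\Gamma}^{-1}\widehat{\bs v}-\bs g|\le\frac2{c\Lambda}|\widehat{\bs v}-\widehat{\bs\Gamma}\bs g|.
\]
Truncation can only reduce the error and keeps it bounded, so
\begin{equation}\label{eq:fixedK}
\E|\widehat\alpha_K-\alpha(x)|^2\lesssim b^{2s}=K^{-2sd/(2s+d)}.
\end{equation}

Taking $K=K_0$ shows that $|\widetilde\alpha-\alpha(x)|\le1/\log N$ except with probability $O(r_N(\alpha_+)^2\log^2N)$. On this event, $\widehat K$ is one of a bounded number of deterministic powers of two, all comparable to $N^{1/(2\alpha(x))}$. Apply \eqref{eq:fixedK} and Chebyshev's inequality to each of them and add the probabilities.
\end{proof}

\begin{proof}[Proof of (b)]
Let $K=N^{1/(2a)}$ and $\delta=c_1b^s$, with $c_1>0$ small. Let $\theta_0=(a,1)$, so that $\C_{\theta_0}=L^{-a}$. Define $\theta_1$ by
\[
\alpha_1=a+\delta\psi\Bigl(\frac{\cdot-x}b\Bigr),\qquad\tau_1^{-2}=K^{2(\alpha_1-a)}\frac{c_k(a)}{c_k(\alpha_1)}.
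\]
Since $\delta\log N\to0$, we have $\tau_1\to1$ uniformly. Both parameters thus belong to the class in the statement when $c_1$ is small and $N$ is large. Their weights satisfy $w_t^1=w_t^0(tK^2)^{\alpha_1-a}$.

Fix $0<\eta<\min\{d/2,\,a-d/2,\,2k-a\}$. For $j\in\mathbb Z$, let $\mathcal I_j=[2^jK^{-2},2^{j+1}K^{-2})$ and
\[
\Delta_j=\int_{\mathcal I_j}R_t(w_t^1-w_t^0)R_t\,\frac{dt}t,\qquad\C_j=\int_{\mathcal I_j}R_t\one_Bw_t^0R_t\,\frac{dt}t\le\C_{\theta_0}.
\]
Once $\delta\le\eta/8$, we have $\pm\Delta_j\lesssim\delta2^{\eta|j|/4}\C_j$. Let $\bs\Sigma_i=\sigma^2\bs I+[\C_{\theta_i}]$ and $\bs X_j=\bs\Sigma_0^{-1/2}[\Delta_j]\bs\Sigma_0^{-1/2}$. The eigenvalues of $\bs\Sigma_0^{-1/2}[\C_j]\bs\Sigma_0^{-1/2}$ lie in $[0,1]$, so \eqref{eq:mono} gives
\[
\|\bs X_j\|_\HS^2\lesssim\delta^22^{\eta|j|/2}\tr(\bs\Sigma_0^{-1}[\C_j]).
\]
By Lemma~\ref{lem:trace} with $Y=L^{a/2}\C_jL^{a/2}$,
\[
\E\tr(\bs\Sigma_0^{-1}[\C_j])\lesssim\int_{\mathcal I_j}\int_B\sum_le_l(z)^2\frac{(t\lambda_l)^a}{(1+t\lambda_l)^{2k}}\min\{1,(K^2/\lambda_l)^a\}\,dz\,\frac{dt}t.
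\]
Bound the fraction by $(t\lambda_l)^{-\eta}$ if $j\ge0$, and by $(t\lambda_l)^\eta$ if $j<0$. Summing \eqref{eq:weyl} over dyadic ranges of $\lambda_l/K^2$ gives
\[
\sum_le_l(z)^2(\lambda_l/K^2)^{\pm\eta}\min\{1,(K^2/\lambda_l)^a\}\lesssim K^d.
\]
Hence the expected trace is $\lesssim2^{-\eta|j|}(bK)^d$. The matrix $\bs X=\sum_j\bs X_j=\bs\Sigma_0^{-1/2}\bs\Sigma_1\bs\Sigma_0^{-1/2}-\bs I$ therefore satisfies
\[
\E\|\bs X\|_\HS\lesssim\delta(bK)^{d/2}\sum_j2^{-\eta|j|/4}\lesssim c_1.
\]

Given the sites, the divergence of $N(\bs 0,\bs\Sigma_1)$ from $N(\bs 0,\bs\Sigma_0)$ is at most $\|\bs X\|_\HS^2/2$ when $\|\bs X\|_\HS\le1/2$. By Pinsker's inequality, their total variation distance is always at most $2\|\bs X\|_\HS$. The distance between $P_{\theta_0}$ and $P_{\theta_1}$ is thus at most $1/2$ for small $c_1$. Since $\alpha_1(x)-a=\delta$, every estimator errs by at least $\delta/2$ with probability at least $1/4$ under one of these two laws.
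\end{proof}

\section{Proof of Theorem \ref{thm:bayes}}\label{app:bayes}

\begin{proof}[Proof of (a)]
We have $W_t\lesssim\bar w(t)\M$. Using \eqref{eq:S}, and comparing the sum over $j$ with the integral \eqref{eq:beta}, we get $\C_\theta^{h,m}\lesssim\M^{-1/2}\widetilde L^{-\alpha_-}\M^{-1/2}$. The $l$th eigenvalues of $\C_\theta$ and $\C_\theta^{h,m}$ are therefore $\lesssim l^{-2\alpha_-/d}$, and so is the $l$th singular value of their difference. By Theorem~\ref{thm:approx},
\[
\|\C_\theta-\C_\theta^{h,m}\|_1\lesssim\min_{n\ge1}\bigl(n^{1/2}\mathcal E_{h,m}+n^{1-2\alpha_-/d}\bigr)\lesssim\mathcal E_{h,m}^\vartheta.
\]
Couple $u$ and $u_{h,m}$ by applying the square roots of their covariance operators to the same white noise. The inequality $\|\C^{1/2}-(\C')^{1/2}\|_\HS^2\le\|\C-\C'\|_1$ of \citet{PS} gives $\E\|u-u_{h,m}\|^2\lesssim\mathcal E_{h,m}^\vartheta$. By joint convexity of the divergence,
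\[
\KL(P_\theta\|P_\theta^{h,m})\le\frac1{2\sigma^2}\sum_{i=1}^N\E\bigl(u(x_i)-u_{h,m}(x_i)\bigr)^2\lesssim N\mathcal E_{h,m}^\vartheta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
This is a quantitative form of Doob's consistency argument. Draw $\theta$ from $\pi$, the data from $P_\theta$, and $\theta'$ from $\pi^{h,m}(\cdot\mid\text{data})$. If the data were drawn from $P_\theta^{h,m}$ instead, then $(\theta,\text{data})$ and $(\theta',\text{data})$ would have the same law. By (a) and Pinsker's inequality, their actual laws differ by $o(1)$ in total variation.

Theorem~\ref{thm:minimax}(a) now shows that, except with probability $O(M^{-2})+o(1)$,
\[
|\widehat\alpha(x)-\alpha(x)|\le\tfrac M3r_N(\alpha(x))\qquad\text{and}\qquad|\widehat\alpha(x)-\alpha'(x)|\le\tfrac M3r_N(\alpha'(x)).
\]
On this event $|\alpha'(x)-\alpha(x)|=o(1/\log N)$, so $r_N(\alpha'(x))\le2r_N(\alpha(x))$ for large $N$. The triangle inequality gives the claim.
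\end{proof}

\begin{proof}[Proof of (c)]
We use the information-theoretic scheme of \citet{YB}. Let $n=N^{d/(2a)}$ and $\delta=r_N(a)=n^{-s/(2s+d)}$. The power of $N$ in the statement is $n\delta^2=\delta^{-d/s}$.

\emph{Upper bound.} Fix $\theta_0\in\Theta_a^s$. Let $\mathcal N$ be the set of $\theta\in\Theta$ with $\|\alpha-\alpha_0\|_\infty\le\delta$ and $\|\log(\tau/\tau_0)\|_\infty\le\delta$. Jensen's inequality gives
\begin{equation}\label{eq:barron}
\KL(P_{\theta_0}\|Q_*)\le-\log\pi_*(\mathcal N)+\sup_{\theta\in\mathcal N}\KL(P_{\theta_0}\|P_\theta^{h,m}).
\end{equation}
Extend $\alpha_0$ and $\log\tau_0$ to H\"older functions on the cube. By Jackson's theorem, they are within $\delta/2$ of polynomials of degree less than $J$ in each variable, with $J$ of order $\delta^{-1/s}$. The Chebyshev coefficients of these polynomials are bounded. Changing each coefficient by at most $\delta J^{-d}/2$ and then truncating gives an element of $\mathcal N$. Thus $-\log\pi_*(\mathcal N)\lesssim\delta^{-d/s}\log N$.

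Let $\theta\in\mathcal N$. Write $\bs\Sigma_0$, $\bs\Sigma$ and $\bs\Sigma_h$ for the covariance matrices of the observations, given the sites, under $P_{\theta_0}$, $P_\theta$ and $P_\theta^{h,m}$. For a fixed large $A$, we have $|w_t-w_t^0|\lesssim\delta\log N\,w_t^0$ when $|\log t|\le A\log N$. By \eqref{eq:weyl}, the kernel of $\bar w(t)R_t^2$ is $\lesssim\bar w(t)t^{-d/2}(1+t)^{d/2-2k}$. The remaining values of $t$ thus contribute $O(N^{-2})$ to $\varrho_\theta$ and $\varrho_{\theta_0}$, uniformly. Hence
\[
\pm(\bs\Sigma-\bs\Sigma_0)\lesssim\delta\log N\,[\C_{\theta_0}]+N^{-1}\bs I.
\]
Since $\C_{\theta_0}\lesssim L^{-a}$, Lemma~\ref{lem:trace} and \eqref{eq:weyl} give
\[
\E\tr(\bs\Sigma_0^{-1}[\C_{\theta_0}])\lesssim\sum_l\min\{1,Nl^{-2a/d}\}\lesssim n.
\]
By \eqref{eq:mono}, the matrix $\bs\Sigma_0^{-1/2}\bs\Sigma\bs\Sigma_0^{-1/2}-\bs I$ has operator norm $o(1)$, uniformly in the sites, and its expected squared Hilbert--Schmidt norm is $\lesssim n\delta^2\log^2N$. The same then holds for $\bs X=\bs\Sigma^{-1/2}\bs\Sigma_0\bs\Sigma^{-1/2}-\bs I$.

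Let $\bs Z=\bs\Sigma^{1/2}\bs\Sigma_h^{-1}\bs\Sigma^{1/2}$, with eigenvalues $z_i$. Identifying centered Gaussian laws with their covariance matrices, we have
\[
\KL(\bs\Sigma_0\|\bs\Sigma_h)=\KL(\bs\Sigma_0\|\bs\Sigma)+\KL(\bs\Sigma\|\bs\Sigma_h)+\tfrac12\tr\bigl(\bs X(\bs Z-\bs I)\bigr),
\]
and $2\KL(\bs\Sigma\|\bs\Sigma_h)=\sum_i(z_i-1-\log z_i)$. Evaluate the trace in an eigenbasis of $\bs Z$, and use $|y(z-1)|\lesssim y^2+z-1-\log z$ for $|y|\le1$ and $z>0$. This gives $\KL(\bs\Sigma_0\|\bs\Sigma_h)\lesssim\|\bs X\|_\HS^2+\KL(\bs\Sigma\|\bs\Sigma_h)$. Averaging over the sites and using (a), the supremum in \eqref{eq:barron} is $\lesssim n\delta^2\log^2N$.

\emph{Lower bound.} Take $U=\D$, and let $U_0$ be a closed ball. Choose $M$ so that the probability in Theorem~\ref{thm:minimax}(a) is at most $1/4$ for large $N$. Let $b=(C\delta)^{1/s}$ with $C$ large. Choose $\gtrsim b^{-d}$ points $z_j\in U_0$ at mutual distance at least $3b$. For independent fair bits $\iota_j\in\{0,1\}$, set
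\[
\alpha=a+4M\delta\sum_j\iota_j\,\psi\Bigl(\frac{\cdot-z_j}b\Bigr),\qquad\tau=1.
\]
For large $N$ these parameters lie in $\Theta_a^s$, and $r_N(\alpha(z_j))<2\delta$. Thresholding $\widehat\alpha(z_j)$ at $a+2M\delta$ thus recovers $\iota_j$ with error probability at most $1/4$. By Fano's inequality, the mutual information $I(\iota_j;\text{data})$ is bounded below by a positive constant. Since the bits are independent, every law $Q$ satisfies
\[
\sup_{\theta\in\Theta_a^s}\KL(P_\theta\|Q)\ge I\bigl((\iota_j)_j;\text{data}\bigr)\ge\sum_jI(\iota_j;\text{data})\gtrsim\delta^{-d/s}.\qedhere
\]
\end{proof}

\end{document}
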